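\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\let\mod=\undefined
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\bdim}{\mathbf{dim}}
\newtheorem{theo}{Theorem}
\newtheorem*{lemm}{Lemma}
\newtheorem*{prop}{Proposition}
\numberwithin{equation}{section}

\title[Zero sets of semi-invariants for canonical algebras]{The zero set of semi-invariants for regular modules over arbitrary canonical algebras}
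\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any canonical algebra and any regular dimension vector with non-zero homogeneous part, we compute the dimension of the zero set of semi-invariants and decide whether this set is a complete intersection. We determine the canonical algebras for which this holds for all large vectors, find the optimal bound, and list all exceptions in the tame case.
\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of characteristic zero. We write $[i,j]$ for the set of integers $l$ with $i\le l\le j$, and $t^+$ for $\max(t,0)$.

\section*{Introduction and the main results}

The common zeros of the non-constant semi-invariants on a module variety control the structure of its coordinate ring as a module over the ring of semi-invariants. For quivers without relations these zero sets were studied by Chang and Weyman~\cite{CW}, by Riedtmann and Zwara~\cite{RZ1,RZ2}, and by L\H{o}rincz~\cite{L}.

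Let $\Lambda$ be a canonical algebra of type $(m_1,\ldots,m_n)$. The dimension vector $\bd$ of a regular $\Lambda$-module has a canonical decomposition
\[
\bd=p\bh+\sum_{i\in[1,n]}\sum_{j\in[0,m_i-1]}p_{i,j}\be_{i,j},\qquad p=p^{\bd}
\]
(see~\ref{regular}). Let $\calZ(\bd)\subset\mod_\Lambda(\bd)$ be the set of common zeros of the semi-invariants of non-zero weight. We call it a \emph{complete intersection} if it is the zero set, in the ambient affine space, of as many polynomials as its codimension. We call it a \emph{reduced complete intersection} if, in addition, these semi-invariants generate its ideal in $k[\mod_\Lambda(\bd)]$.

Bobi\'nski~\cite{B3} proved that if $\Lambda$ is tame, then $\calZ(\bd)$ is a complete intersection for $p^{\bd}\ge n$ in the domestic case and for $p^{\bd}\ge n+1$ in the tubular case. In~\cite{B2} he treated the large multiples of $\bh$, also for some wild algebras. To our knowledge these are the strongest earlier results. Our first theorem settles the question of a bound for every canonical algebra. Put
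\[
\sigma=\tfrac1{m_1-1}+\cdots+\tfrac1{m_n-1}.
\]

\begin{theo}\label{thbound}
\begin{enumerate}
\item If $\sigma<2n-5$, then for every $p\ge1$ there is a regular dimension vector $\bd$ with $p^{\bd}=p$ such that $\calZ(\bd)$ is not a complete intersection.
\item If $\sigma\ge2n-5$, put
\[
N=\begin{cases}4&n=3\text{ and all }m_i\ge3,\\2n-3&\text{otherwise},\end{cases}
\quad
N'=\begin{cases}5&\text{type }(4,4,4),\\2n-2&\text{otherwise}.\end{cases}
\]
Then $\calZ(\bd)$ is a complete intersection for $p^{\bd}\ge N$, and a reduced complete intersection for $p^{\bd}\ge N'$. These assertions fail for $\bd=(N-1)\bh$ and $\bd=(N'-1)\bh$, respectively.
\end{enumerate}
\end{theo}

The inequality $\sigma\ge2n-5$ was found in~\cite{B1}, where it characterizes the algebras for which $\mod_\Lambda(\bd)$ is a complete intersection for all regular $\bd$. It holds exactly for the types
\begin{gather*}
(2,a,b),\quad(3,3,a),\quad(3,4,c)\text{ with }c\le7,\quad(3,5,5),\quad(4,4,4),\\
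(2,2,2,a),\quad(2,2,3,3),\quad(2,2,2,2,2).
\end{gather*}
These include all tame types and infinitely many wild ones.

Theorem~\ref{thbound} comes from an exact criterion. We read the second index of $p_{i,j}$ modulo $m_i$, and $\sum_j$ denotes a sum over one period. Following~\cite{B3}, an interval $[j_1,j_2]$ with $j_1<j_2$ is \emph{$i$-admissible} if $p_{i,j_1}=p_{i,j_2}<p_{i,j}$ for $j_1<j<j_2$. We call $p_{i,j_2}$ its \emph{level}. Let $\calA_i$ be the set of $i$-admissible intervals up to translation by $m_i\bbZ$, and put
\[
\ad(\bd)=\sum_i\#\calA_i,\qquad s=p+1+\ad(\bd)-n.
\]

A \emph{marking of rank} $r\ge1$ is a family $\bu=(u_{i,j})$ of non-negative integers, $i\in[1,n]$, $j\in\bbZ/m_i\bbZ$, with $\sum_ju_{i,j}=r$ for each $i$. It \emph{meets} $[j_1,j_2]\in\calA_i$ if $u_{i,j}>0$ for some $j\in[j_1+1,j_2]$. Let $\nu_i$ be the number of elements of $\calA_i$ which it meets, and put
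\begin{align*}
\mu_i&=\min_{j\in[0,m_i-1]}(p_{i,j}+u_{i,1}+\cdots+u_{i,j}),\\
\psi_i&=\sum_j\Bigl(\tbinom{u_{i,j}+1}2+u_{i,j}p_{i,j}\Bigr)-\nu_i,\\
E(\bu)&=\sum_i\psi_i+(p-n+1)(r-1)-(n-2)\tbinom r2.
\end{align*}
We call $\bu$ \emph{feasible} if $r\le p+\sum_i\mu_i$. This implies $r\le p+\sum_ip_{i,0}=d_0$, so there are finitely many feasible markings. The number $a(\bd)$ below is the expected dimension of $\mod_\Lambda(\bd)$ (see~\ref{variety}).

\begin{theo}\label{thcrit}
Let $\Lambda$ be any canonical algebra and $\bd$ a regular dimension vector with $p^{\bd}\ge1$. Then
\[
\dim\calZ(\bd)=a(\bd)-s-\min\{E(\bu)\mid\bu\text{ feasible}\},
\]
and the following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\calZ(\bd)$ is a complete intersection;
\item[(b)] $\calZ(\bd)$ is equidimensional;
\item[(c)] $E(\bu)\ge0$ for every feasible marking $\bu$;
\item[(d)] $k[\mod_\Lambda(\bd)]$ is a free module over the ring of semi-invariants.
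\end{enumerate}
They imply that $\mod_\Lambda(\bd)$ is irreducible. If $E(\bu)>0$ for every feasible marking of rank at least $2$, then $\calZ(\bd)$ is a reduced complete intersection. The converse holds when $p^{\bd}\ge2$.
\end{theo}

For tame algebras condition (c) can be solved explicitly. Let $z_i(l)$ be the number of $j\in[0,m_i-1]$ with $p_{i,j}=l$, and put $z_i=z_i(0)\ge1$.

\begin{theo}\label{thtame}
Let $\Lambda$ be tame and $p=p^{\bd}\ge1$. Then $\calZ(\bd)$ fails to be a complete intersection exactly in the following cases, up to renumbering the arms:
\begin{enumerate}
\item[(i)] the type is $(2,2,2,2)$, $d_0\ge2$, and $p+2\#\{i\mid z_i=1\}\le4$;
\item[(ii)] the type is $(3,3,3)$ and $\bd=3\bh$;
\item[(iii)] $n=3$, $p=2$, and $z_1,z_2,z_3\ge2$;
\item[(iv)] $n=3$, $p=1$, $d_0\ge2$, $z_1,z_2\ge2$, and $\max(z_3,z_3(1))\ge2$;
\item[(v)] $n=3$, $p=1$, $z_1,z_2\ge3$, either $z_3(1)\ge1$ or $z_3(2)\ge2$, and $\min(p_{1,0},1)+\min(p_{2,0},1)+p_{3,0}\ge2$.
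\end{enumerate}
\end{theo}

We do not treat $p^{\bd}=0$, where the description of semi-invariants used here does not apply.

We take from~\cite{B3} the stratification of the module variety and the idea of passing to a quiver of type $\bbA$. The main new step is to cut each tube at a place determined by the non-regular part of a module. This makes the dimension estimate exact, with no assumption on the representation type or on irreducibility.

Sections~\ref{seccan} and~\ref{secvar} contain preliminaries. In Section~\ref{secdim} we prove the dimension formula and the equivalence of (a), (b) and (c). Section~\ref{secest} contains the estimates of $E$ which yield Theorems~\ref{thbound} and~\ref{thtame}. In Section~\ref{secfree} we prove the assertions on freeness and reducedness.

\section{Preliminaries on canonical algebras}\label{seccan}

The facts in this section can be found in~\cite[3.7]{R} and~\cite[Section~1]{B3}.

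\subsection{}
Let $n\ge3$, let $m_1,\ldots,m_n\ge2$, and let $\lambda_1=0$, $\lambda_2=\infty$, $\lambda_3=1,\ldots,\lambda_n$ be distinct points of $\mathbb P^1(k)$. The quiver of $\Lambda$ has vertices $0$, $\infty$ and $(i,j)$, $j\in[1,m_i-1]$. Its $i$-th arm consists of arrows $(i,j)\to(i,j-1)$, $j\in[1,m_i]$, where $(i,0)=0$ and $(i,m_i)=\infty$. If $\pi_i$ is the path along this arm, then the relations are $\pi_1+\lambda_i\pi_2-\pi_i$, $i\in[3,n]$. The algebra has global dimension $2$, and it is tame if and only if $\sum_i1/m_i\ge n-2$.

Let $\be_0$, $\be_\infty$, $\be_{i,j}$ be the standard basis vectors, $\bh$ their sum, and $\be_{i,0}=\bh-\sum_{j\in[1,m_i-1]}\be_{i,j}$. Put $\delta_{i,j}(\bd)=d_{i,j-1}-d_{i,j}$ for $j\in[1,m_i]$. We extend $\be_{i,j}$ and $\delta_{i,j}$ periodically in $j$. The Euler form satisfies
\begin{equation}\label{euler}
\begin{gathered}
\langle\be_{i,j},\bd\rangle=-\delta_{i,j}(\bd),\qquad\langle\bd,\be_{i,j}\rangle=\delta_{i,j+1}(\bd),\\
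\langle\bd,\bh\rangle=d_0-d_\infty=-\langle\bh,\bd\rangle,\\
\langle\bd,\bd\rangle=\tfrac12\sum_{i,j}\delta_{i,j}(\bd)^2-\tfrac{n-2}2(d_0-d_\infty)^2.
\end{gathered}
\end{equation}
We write $[U,V]$ and $[U,V]^1$ for the dimensions of $\Hom(U,V)$ and $\Ext^1(U,V)$.

\subsection{}\label{regular}
Let $\calP$, $\calR$, $\calQ$ be the additive categories generated by the indecomposable modules $U$ with $\langle\bdim U,\bh\rangle$ positive, zero, and negative, respectively. The modules in $\calR$ are called regular. If $U$ lies in an earlier category of this list than $V$, then $[V,U]=0=[U,V]^1$. Modules in $\calP$ and $\calR$ have projective dimension at most $1$, and those in $\calR$ and $\calQ$ have injective dimension at most $1$. A non-zero vector $\bd$ is the dimension vector of a module in $\calP$ if and only if $d_0>d_\infty\ge0$ and all $\delta_{i,j}(\bd)\ge0$. For $\calQ$ the conditions are $d_\infty>d_0\ge0$ and all $\delta_{i,j}(\bd)\le0$.

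The category $\calR$ is a sum of orthogonal uniserial categories $\calR_\lambda$, $\lambda\in\mathbb P^1(k)$. For $\lambda\notin\{\lambda_1,\ldots,\lambda_n\}$ there is one simple object $R_\lambda$, of dimension vector $\bh$. The simple objects $R_{i,j}$ of $\calR_{\lambda_i}$ have dimension vectors $\be_{i,j}$. Let $R_i^{[b,c]}$ be the uniserial object with composition factors $R_{i,b},\ldots,R_{i,c}$, starting from the socle. Then
\begin{equation}\label{tube}
\begin{aligned}
[R_i^{[b,c]},R_i^{[b',c']}]&=\#\{t\in m_i\bbZ\mid b\le b'+t\le c\le c'+t\},\\
[R_i^{[b,c]},R_i^{[b',c']}]^1&=\#\{t\in m_i\bbZ\mid b'+t<b\le c'+t+1\le c\}.
\end{aligned}
\end{equation}

A regular dimension vector has a unique expression $p\bh+\sum p_{i,j}\be_{i,j}$ with non-negative coefficients and $\min_jp_{i,j}=0$ for each $i$. This is its canonical decomposition.

\section{Preliminaries on module varieties and semi-invariants}\label{secvar}

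Except in~\ref{typeA}, we fix a regular dimension vector $\bd$ with $p=p^{\bd}\ge1$.

\subsection{}\label{variety}
The variety $\mod_\Lambda(\bd)$ is defined by $(n-2)d_0^2$ equations in the space $\bbA(\bd)$ of representations of the quiver. Its components have dimension at least $a(\bd)=\dim\bbA(\bd)-(n-2)d_0^2$. The regular modules form an irreducible open subset of dimension $a(\bd)$. If $\mod_\Lambda(\bd)$ is irreducible, then the above equations generate its ideal (see~\cite[Section~3]{B1}).

The group $\GL(\bd)$ acts by conjugation. Giving the arrows of the $i$-th arm degree $m_1\cdots m_n/m_i$ defines a positive grading, which comes from a one-parameter subgroup of $\GL(\bd)$. Hence every non-empty closed invariant subset contains $0$.

\subsection{}\label{semi}
Let $R$ be regular with $\langle\bdim R,\bd\rangle=0$. Applying $\Hom(-,M)$ to its minimal projective resolution and taking the determinant gives a semi-invariant $c^R$ of weight $\pm\langle\bdim R,-\rangle$. It vanishes at $M$ exactly when $[R,M]=[R,M]^1$ is non-zero. For $I=[j_1,j_2]\in\calA_i$ put $R_I=R_i^{[j_1+1,j_2]}$.

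The following description of the ring $\SI(\Lambda,\bd)$ of semi-invariants goes back to Skowro\'nski and Weyman~\cite{SW} and to Domokos and Lenzing~\cite{DL}. For this form see~\cite[Section~6]{B4}, and for the last assertion see also~\cite[2.4]{B3}.

\begin{prop}
The ring $\SI(\Lambda,\bd)$ is generated by the $c^{R_I}$ and by the coefficients $S_0,\ldots,S_p$ of a binary form $S$ of degree $p$, such that $c^{R_\lambda}$ is a non-zero multiple of $S(\lambda)$. After normalization the defining relations are
\[
S(\lambda_i)=\prod_{I\in\calA_i\text{ of level }0}c^{R_I},\qquad i\in[1,n].
\]
In particular, $M\in\calZ(\bd)$ if and only if $[R,M]\ne0$ for all $R=R_\lambda$ and all $R=R_I$.
\end{prop}

This ring is free over $k[S_0,\ldots,S_p]$, and inverting the $S(\lambda_i)$ makes it a localized polynomial ring. So it is a domain of dimension $s$.

\subsection{}\label{strata}
Every $M\in\mod_\Lambda(\bd)$ is isomorphic to $M'\oplus M''\oplus X\oplus Y$, where $M'\in\calP$, $M''\in\calQ$, $X=\bigoplus_iX_i$ with $X_i\in\calR_{\lambda_i}$, and $Y$ lies in the remaining tubes. Write $\bd'=\bdim M'$, $\bd''=\bdim M''$ and $q\bh=\bdim Y$. The modules with given $\bd'$, $\bd''$, $q$ and given isomorphism class of $X$ form a \emph{stratum} $\calC$. There are finitely many strata. By~\cite[Lemma~2.5]{B3} each is irreducible and constructible, and
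\begin{equation}\label{dimC}
\dim\calC=a(\bd)+\langle\bd-\bd',\bd-\bd''\rangle-[X,X].
\end{equation}
We call $\langle\bd',\bh\rangle=\langle\bh,\bd''\rangle$ the \emph{rank} of $M$. It equals $\min_\lambda[R_\lambda,M]$, so it is upper semicontinuous, and it is positive on $\calZ(\bd)$.

\subsection{}\label{typeA}
The next fact is due to Chang and Weyman~\cite{CW}. We include a short proof.

\begin{lemm}
Consider the representations $N$ of dimension vector $(y_j)$ of a finite quiver $\cdots\leftarrow j\leftarrow j+1\leftarrow\cdots$. Let $\calA$ be a set of intervals $I=[j_1,j_2]$, $j_1<j_2$, with $0<y_{j_1}=y_{j_2}<y_j$ for $j_1<j<j_2$. Then the common zero set of the determinants $F_I=\det(N_{j_2}\to N_{j_1})$, $I\in\calA$, has codimension $\#\calA$.
\end{lemm}

\begin{proof}
Put $l(I)=y_{j_2}$. An interval in $\calA$ is determined by $l(I)$ and any one of its arrows. For scalars $t_I$, assign to an arrow $\alpha$ the matrix $\sum_{I\ni\alpha}t_IJ_{l(I)}$, where $J_l$ has ones on the antidiagonal of its top left $l\times l$ block and zeros elsewhere.

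Choose $I$ with $t_I\ne0$ and $l=l(I)$ maximal. Along $I$, every matrix is supported in its top left $l\times l$ block. This block is antitriangular, with $t_I$ on the antidiagonal. Hence $F_I\ne0$. So the zero set, which is a cone, meets a linear subspace of dimension $\#\calA$ only in $0$.
\end{proof}

\section{The dimension of the zero set}\label{secdim}

\subsection{}\label{feasible}
Consider a stratum $\calC$ of rank $r\ge1$. Put $u_{i,j}=\delta_{i,j}(\bd')$ and $v_{i,j}=-\delta_{i,j}(\bd'')$, and let $x_{i,j}$ be the multiplicity of $R_{i,j}$ as a regular composition factor of $X$. Then $\bu$ is a marking of rank $r$, all $v_{i,j}\ge0$, and
\begin{equation}\label{balance}
p_{i,j-1}-p_{i,j}=u_{i,j}-v_{i,j}+x_{i,j-1}-x_{i,j}.
\end{equation}
For any marking put
\[
\chi=\tfrac12\sum_{i,j}u_{i,j}^2-\tfrac{n-2}2r^2,\qquad
\kappa=\chi+pr+\sum_{i,j}u_{i,j}p_{i,j},\qquad\nu=\sum_i\nu_i.
\]
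By~\eqref{euler}, $\chi=\langle\bd',\bd'\rangle$ and $\kappa=-\langle\bd-\bd',\bd'\rangle$. Expanding the definition of $E$ gives
\begin{equation}\label{kappa}
\kappa+\ad(\bd)-\nu=s+E(\bu).
\end{equation}
Substituting $\bd-\bd''=\bd'+\bdim X+q\bh$ in~\eqref{dimC} gives
\begin{equation}\label{codim}
\dim\calC=a(\bd)-\kappa-qr-\sum_i\Bigl([X_i,X_i]^1+\sum_jv_{i,j}x_{i,j-1}\Bigr).
\end{equation}

\begin{lemm}
The marking of a stratum is feasible. Conversely, every feasible marking belongs to a stratum of dimension $a(\bd)-\kappa$.
\end{lemm}

\begin{proof}
Summing~\eqref{balance} gives $x_{i,0}\ge p_{i,0}-p_{i,j}-(u_{i,1}+\cdots+u_{i,j})$ for $j\in[0,m_i-1]$. Thus $x_{i,0}\ge p_{i,0}-\mu_i$. Since $p+\sum_ip_{i,0}=d_0\ge r+\sum_ix_{i,0}$, the marking is feasible.

Conversely, let $\bu$ be feasible. Define $\bd'$ by $d'_\infty=0$ and $\delta_{i,j}(\bd')=u_{i,j}$. For each $i$ define $y_j$, $j\in\bbZ$, by
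\[
y_0=p_{i,0},\qquad y_j-y_{j-1}=p_{i,j}-p_{i,j-1}+u_{i,j}.
\]
Then $y_{j+m_i}=y_j+r$. Put $\bar y_j=\min_{l\ge j}y_l$, $x_{i,j}=y_j-\bar y_j$ and $v_{i,j}=\bar y_j-\bar y_{j-1}$. The numbers $x_{i,j}$ and $v_{i,j}$ are non-negative, periodic, and satisfy~\eqref{balance}. Moreover $v_{i,j}x_{i,j-1}=0$, $x_{i,0}=p_{i,0}-\mu_i$, and some $x_{i,j}$ vanishes.

Let $X_i$ be the sum of the modules $R_i^{[b,c]}$, where for each $l\ge1$ the interval $[b,c]$ runs through the maximal intervals of $\{j\mid x_{i,j}\ge l\}$, up to translation. By~\eqref{tube}, $[X_i,X_i]^1=0$. The vector $\bd''=\bd-\bd'-\bdim X$ satisfies
\[
\delta_{i,j}(\bd'')=-v_{i,j},\qquad d''_0=p+\sum_i\mu_i-r\ge0,\qquad d''_\infty=d''_0+r.
\]
So it is the dimension vector of a module in $\calQ$. Now apply~\eqref{codim} with $q=0$.
\end{proof}

\subsection{}\label{cut}
The following lemma is the main step.

\begin{lemm}
If $\calC$ meets $\calZ(\bd)$, then for every $i$
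\[
[X_i,X_i]^1+\sum_jv_{i,j}x_{i,j-1}\ge\#\calA_i-\nu_i.
\]
Consequently, $\dim\calC\le a(\bd)-s-E(\bu)$.
\end{lemm}

\begin{proof}
We drop the index $i$ from the numbers involved. To each summand $R_i^{[b,c]}$ in a decomposition of $X_i$ attach all translates of $[b,c]$ by $m\bbZ$, and call these intervals \emph{bars}. Exactly $x_j$ bars contain $j$.

Choose $j_0$ with $u_{j_0}>0$, and put $e=j_0+m-1$. Every admissible interval not met by $\bu$ has a translate in $[j_0,e]$. Let $N$ be the representation of $j_0\leftarrow\cdots\leftarrow e$ which is the direct sum of the interval modules given by
\begin{itemize}
\item the non-empty intersections of the bars with $[j_0,e]$;
\item $v_j$ extra copies of $[j,e]$, for each $j\in[j_0+1,e]$.
\end{itemize}
By~\eqref{balance}, $\dim N_j-\dim N_{j-1}=p_j-p_{j-1}+u_j$.

Let $I=[j_1,j_2]\subset[j_0,e]$ be admissible and not met by $\bu$. Then $\dim N_{j_1}=\dim N_{j_2}<\dim N_j$ for $j_1<j<j_2$. For $M\in\calC\cap\calZ(\bd)$ we have
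\[
0<[R_I,M]=[R_I,M'']+[R_I,X_i]=v_{j_1+1}+\cdots+v_{j_2}+[R_I,X_i].
\]
By~\eqref{tube}, some interval summand of $N$ therefore contains $j_2$ but not $j_1$. So $N_{j_2}\to N_{j_1}$ is not injective. The codimension of the orbit of $N$ is $[N,N]^1$, hence Lemma~\ref{typeA} gives $[N,N]^1\ge\#\calA_i-\nu_i$.

On the other hand, $[N,N]^1$ counts the pairs $([b,c],[b',c'])$ of summands of $N$ with $b'<b\le c'+1\le c$. In such a pair $b>j_0$ and $c'<e$. Thus the second summand comes from a bar, which contains $b-1$. The pairs whose first summand is extra therefore number at most $\sum_jv_jx_{j-1}$.

In the remaining pairs both summands come from bars. These bars satisfy the same inequalities, and the first begins in $[j_0+1,e]$. So distinct pairs are not translates of each other, and by~\eqref{tube} there are at most $[X_i,X_i]^1$ of them. This proves the first claim. The second follows from~\eqref{kappa} and~\eqref{codim}.
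\end{proof}

\subsection{}\label{formula}
We can now prove the first part of Theorem~\ref{thcrit}.

\begin{prop}
The dimension formula holds, and conditions \textup{(a), (b), (c)} are equivalent. They imply that $\mod_\Lambda(\bd)$ is irreducible and that $\dim\calZ(\bd)=a(\bd)-s$.
\end{prop}

\begin{proof}
Lemmas~\ref{feasible} and~\ref{cut} give the upper bound for $\dim\calZ(\bd)$. Let $\bu$ be feasible, and let $C$ be the closure of a stratum of dimension $a(\bd)-\kappa$ with marking $\bu$. If $R=R_\lambda$, or if $R=R_I$ and $\bu$ meets $I$, then $\langle\bdim R,\bd'\rangle<0$. Hence $[R,M']^1>0$, and $c^R$ vanishes on $C$. So $C\cap\calZ(\bd)$ is cut out in $C$ by $\ad(\bd)-\nu$ functions. It contains $0$, and thus by~\eqref{kappa}
\begin{equation}\label{lower}
\dim(C\cap\calZ(\bd))\ge a(\bd)-s-E(\bu).
\end{equation}
This proves the formula.

For given $i$ and $j$, the condition $j\in[j_1+1,j_2]$ holds for at most one $i$-admissible interval of each level, and this level is at most $p_{i,j}$. So markings of rank one have $E=\sum_i\psi_i\ge0$. They are all feasible, and equality holds if $\bu$ is supported where $p_{i,j}=0$.

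Thus (c) gives $\dim\calZ(\bd)=a(\bd)-s$. Since $\calZ(\bd)$ is cut out in $\mod_\Lambda(\bd)$ by a homogeneous system of parameters of $\SI(\Lambda,\bd)$, condition (a) follows. Clearly (a) implies (b).

To deduce (c) from (b), take $M'\in\calP$ and $M''\in\calQ$ of dimension vectors $\be_0$ and $\be_\infty+(p-1)\bh$, and put
\[
M=M'\oplus M''\oplus\bigoplus_i\Bigl(R_{i,0}^{p_{i,0}}\oplus\bigoplus_{j\in[1,m_i-1]}R_{i,j}^{p_{i,j}+1}\Bigr).
\]
This module has dimension vector $\bd$ and rank one. Every $R_{i,j}$ has a non-zero map to it, since $[R_{i,0},M'']=1$. Hence $M\in\calZ(\bd)$. The modules of rank one therefore form a non-empty open subset of $\calZ(\bd)$, whose dimension is at most $a(\bd)-s$ by Lemma~\ref{cut}. So (b) implies (c).

Finally, the intervals of level $0$ cover each arm, so $\nu\ge n$. Under (c), formula~\eqref{kappa} gives $\kappa\ge p+1$ for every feasible marking. By~\eqref{codim}, all strata of positive rank then have dimension less than $a(\bd)$. Hence the regular modules are dense.
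\end{proof}

\section{Estimates for markings}\label{secest}

\subsection{}\label{arm}
Put $\gamma_i=\nu_i-\sum_ju_{i,j}p_{i,j}$, so that
\begin{equation}\label{gamma}
\psi_i=\sum_j\tbinom{u_{i,j}+1}2-\gamma_i,\qquad E(\bu)=\chi+p(r-1)+n-1-\sum_i\gamma_i.
\end{equation}
In this subsection we fix an arm and drop its index. Call $j$ \emph{marked} if $u_j>0$, and let $f\le\min(r,m)$ be the number of marked residues. For any integer $\mu\in[0,\mu_i]$ put
\[
w_j=(\mu-u_1-\cdots-u_j)^+\quad(j\in[0,m-1]),\qquad\Phi=\sum_{j\in[0,m-1]}(u_j^2+2u_jw_j).
\]
Then $w_j\le p_j$. As some $p_j$ vanishes, $w_{m-1}=0$ and $\mu\le r$. Define $g_\eps(y)=y^2/(1-\eps)$ for $y>0$, and $g_\eps(y)=-y^2/(1+\eps)$ for $y\le0$.

\begin{lemm}
\begin{enumerate}
\item $\frac12\sum_ju_j^2-\gamma\ge\frac12\Phi-f$.
\item $\Phi\ge\mu^2+r-\mu$, and $\Phi\ge\eps r^2+g_\eps(\mu-\eps r)$ for $0\le\eps\le\frac1{m-1}$.
\item $\psi\ge\binom\mu2$ and $\psi\ge2(r-f)$.
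\item $\gamma\le\min(r,z)$.
\item Let $z=1$ and $p_{j_0}=0$. If $z(1)\le1$, then $\gamma\le1-(r-u_{j_0})$ and $\psi\ge2(r-1)$. If $z(1)=0$ and $z(2)\le1$, then $\gamma\le1-2(r-u_{j_0})$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Assign to an interval $[j_1,j_2]$ met by $\bu$ the largest marked $j\in[j_1+1,j_2]$, and translate so that $j\in[0,m-1]$. The interval is determined by $j$ and its level $l\le p_j$. If $j_2\le m-1$, then $l=p_{j_2}\ge w_{j_2}=w_j$. Otherwise $w_j=w_{m-1}=0$. So at most $p_j-w_j+1$ intervals are assigned to $j$. It remains to note that $u_jp_j-(p_j-w_j)\ge u_jw_j$ for marked $j$.

(2) By the Cauchy--Schwarz inequality,
\[
\Phi\ge(u_0+\mu)^2-\mu^2+\eps(r-u_0)^2\ge\tfrac\eps{1+\eps}(r+\mu)^2-\mu^2=\eps r^2-\tfrac{(\mu-\eps r)^2}{1+\eps}.
\]
This gives the second inequality for $\mu\le\eps r$. The first is clear for $\mu=0$.

Let $\mu\ge1$. Take the least $l$ with $w_l=0$, and put $y=u_l-w_{l-1}\ge0$. For $0<j<l$ we have $u_j^2+2u_jw_j=w_{j-1}^2-w_j^2$. Hence
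\[
\Phi=u_0^2+2\mu u_0+\mu^2+2yw_{l-1}+y^2+\sum_{j>l}u_j^2.
\]
It follows that $\Phi\ge\mu^2+2\mu c_0+c_1^2+\cdots+c_{m-2}^2$ for some non-negative integers $c_j$ with sum $r-\mu$. Indeed, for $l=1$ take $c_0=u_0+y$, followed by $u_2,\ldots,u_{m-1}$. For $l\ge2$ take $c_0=u_0$, followed by $y,u_{l+1},\ldots,u_{m-1}$ and zeros. This proves the first inequality.

If $\mu>\eps r$, put $\theta=\eps(r-\mu)/(1-\eps)\le\mu$. Using $c_j^2\ge2\theta c_j-\theta^2$ and $(m-2)\theta\le r-\mu$, we obtain
\[
\Phi\ge\mu^2+2\theta(r-\mu)-(m-2)\theta^2\ge\mu^2+\theta(r-\mu)=\eps r^2+\tfrac{(\mu-\eps r)^2}{1-\eps}.
\]

(3) By (1), $\psi\ge\frac12(\Phi+r)-f$. The first claim follows from (2) and $f\le r$. For the second take $\mu=0$ and use $\binom{u+1}2-1\ge2(u-1)$.

(4) At most $\min(r,z)$ intervals of level $0$ are met. A marked $j$ accounts for at most $p_j$ intervals of positive level.

(5) An interval of level $l\ge1$ exists only if $z(l)\ge2$. So a marked $j\ne j_0$ accounts for at most $p_j-1$, respectively $p_j-2$, intervals of positive level. It therefore contributes at most $-u_j$, respectively $-2u_j$, to $\gamma$. Finally, in the first case
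\[
\psi\ge\tbinom{u_{j_0}}2+\sum_{j\ne j_0}\tbinom{u_j+1}2+r-1\ge2(r-1).\qedhere
\]
\end{proof}

\subsection{}\label{ranktwo}
In rank two we have $E(\bu)=p-2n+3+\sum_i\psi_i$.

\begin{lemm}
If $d_0\ge2$, there is a feasible marking of rank two such that $\psi_i=0$ if $z_i\ge2$, $\psi_i=1$ if $z_i=1$ and $z_i(1)\ge2$, and $\psi_i=2$ otherwise.
\end{lemm}

\begin{proof}
On each arm put one unit at the least $j\ge0$ with $p_{i,j}=0$. In the three cases, put the second unit at another zero of $p_{i,j}$, at the right end of an interval of level $1$, and at the same $j$, respectively. This gives the stated values. Since $\mu_i\ge\min(p_{i,0},1)$ and $d_0\ge2$, the marking is feasible.
\end{proof}

\subsection{}\label{large}
The positive part of Theorem~\ref{thbound} rests on the following estimate.

\begin{prop}
Let $\sigma\ge2n-5$, and let $\bu$ be feasible of rank $r\ge2$. Then $E(\bu)\ge0$ if $p\ge N$, and $E(\bu)>0$ if $p\ge N'$.
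\end{prop}

\begin{proof}
Choose integers $t_i\in[0,\mu_i]$ with sum $(r-p)^+$, and form $\Phi_i$ with $\mu=t_i$. By~\eqref{gamma} and Lemma~\ref{arm}(1),
\begin{equation}\label{basic}
E(\bu)\ge p(r-1)+n-1-\tfrac{n-2}2r^2+\sum_i\bigl(\tfrac12\Phi_i-\min(r,m_i)\bigr).
\end{equation}

\emph{Types $(2,a,b)$, $(2,2,2,a)$ and $(2,2,2,2,2)$.} Select $2n-5$ arms of length $2$. Let $t$ be the sum of the $t_i$ over these arms, and $t'$ the sum over the other $5-n$ arms. By Lemma~\ref{arm}(2), with $\eps=1$ on the selected arms, the $i$-th summand in~\eqref{basic} is at least $\frac14(r^2+2t_ir-t_i^2)-2$ on a selected arm. On the other arms it is at least $\binom{t_i}2-\frac r2$. Therefore
\[
E(\bu)\ge p(r-1)-3(n-3)-\tfrac{5-n}2r-\tfrac14(r-t)^2+\tfrac14t'^2-\tfrac12t'.
\]
Let $G(r)$ be the right-hand side with $t=t'=0$, and assume $p\ge2n-3$. The function $G$ increases on the real interval from $2$ to $p$, and $G(2)=p-2n+3$. If $r\le p$, then $E(\bu)\ge G(r)$. If $r>p$, then $r-t=p+t'$ and $t'\le r-p$, so
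\[
E(\bu)\ge G(p)+\tfrac12(r-p)(p+n-6)\ge G(p).
\]
In both cases $E(\bu)\ge p-2n+3$, as required.

\emph{An auxiliary inequality.} Let $0\le\eps_1,\eps_2,\eps_3\le\frac12$ have sum $1$, and let $b_1,b_2,b_3\ge0$ have sum $(r-p)^+$. We claim that
\begin{equation}\label{three}
\sum_ig_{\eps_i}(b_i-\eps_ir)\ge-\tfrac23pr.
\end{equation}
The numbers $b_i-\eps_ir$ have sum $-\min(p,r)$. Increase the negative ones, keeping them non-positive, until the resulting numbers $y_i$ have sum zero. For $-\eps r\le y\le0$ the derivative of $g_\eps$ is at most $2\eps r/(1+\eps)\le2r/3$. So it suffices to show that $\sum_ig_{\eps_i}(y_i)\ge0$.

If at most one $y_i$ is positive, this follows from $g_\eps(y)\ge y|y|$. If $y_2,y_3>0$, it follows from
\[
\frac{y_2^2}{1-\eps_2}+\frac{y_3^2}{1-\eps_3}\ge\frac{(y_2+y_3)^2}{2-\eps_2-\eps_3}=\frac{y_1^2}{1+\eps_1}.
\]

\emph{The case $n=3$, all $m_i\ge3$, and $p\ge4$.} Choose $0\le\eps_i\le1/(m_i-1)$ with sum $1$. By Lemma~\ref{arm}(2) and~\eqref{three}, $\sum_i\Phi_i\ge r^2-\frac23pr$. For $r\ge6$ the list of types gives $\sum_i\min(r,m_i)\le r+7$. Then~\eqref{basic} yields
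\[
E(\bu)\ge p(\tfrac23r-1)-r-5\ge\tfrac53r-9>0.
\]
For $r\le5$, Lemma~\ref{arm}(3) gives
\[
E(\bu)\ge(r-1)(p-2-\tfrac r2)+2\sum_i(r-m_i)^+.
\]
The right-hand side is positive, except for $p=r=4$ in type $(4,4,4)$, where it is zero.

\emph{Type $(2,2,3,3)$ with $p\ge5$.} Put $t=t_1+t_2\le r$. Then $\Phi_1+\Phi_2\ge r^2+tr-\frac12t^2$. We claim that $\sum_i\Phi_i\ge2r^2-\frac23pr$. If $t\le r/2$, then $tr-\frac12t^2\ge g_0(t)$, and we apply~\eqref{three} to $(t,t_3,t_4)$ with $(\eps_i)=(0,\frac12,\frac12)$. If $t>r/2$, we use $tr-\frac12t^2\ge\frac38r^2$ and $\Phi_3,\Phi_4\ge\frac13r^2$.

Hence $E(\bu)\ge p(\frac23r-1)-7>0$ for $r\ge4$. By Lemma~\ref{arm}(3), $E(\bu)\ge p-5$ for $r=2$, and $E(\bu)\ge2p-8$ for $r=3$.
\end{proof}

\subsection{}
We deduce Theorem~\ref{thbound} from Theorem~\ref{thcrit}, whose proof is completed in Section~\ref{secfree}.

\begin{proof}[Proof of Theorem~\ref{thbound}]
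(2) By Proposition~\ref{large}, only sharpness remains. For $\bd=p\bh$ and $r\le\min(p,m_1,\ldots,m_n)$, a marking with entries $0$ and $1$ is feasible and has all $\psi_i=0$. For $r=2$ it has $E=p-2n+3$. For $n=3$ it has $E=-1$ if $r=p=3$, and $E=0$ if $r=p=4$. These examples cover both bounds.

(1) Take non-negative rational numbers $\tau_i$ with sum $1$, such that $\tau_i\in\{0,1\}$ if $m_i=2$. For sufficiently divisible $r$ put $\bd=p\bh+r\sum_i\tau_i\be_{i,0}$. If $\tau_i=0$, put $u_{i,j}=r/m_i$ for all $j$. Otherwise put
\[
u_{i,0}=0,\qquad u_{i,1}=\tau_ir,\qquad u_{i,j}=\tfrac{(1-\tau_i)r}{m_i-2}\quad(j\in[2,m_i-1]).
\]
Then $\mu_i=\tau_ir$, so $\bu$ is feasible, and all $\gamma_i\ge0$. Put $\beta_i=\sum_j(u_{i,j}/r)^2$. By~\eqref{gamma}, $E(\bu)<0$ for large $r$, provided that $\sum_i\beta_i<n-2$. We choose the $\tau_i$ so that this holds.

If $n=3$, then $\sigma<1$ and all $m_i\ge3$. Take $\tau_i=\eps_i+\frac13(1-\sigma)$, where $\eps_i=1/(m_i-1)$. Then $\beta_i=\eps_i+(\tau_i-\eps_i)^2/(1-\eps_i)$, so $\sum_i\beta_i\le\sigma+\frac23(1-\sigma)^2<1$.

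If $n\ge4$ and at least two arms have length at least $3$, take $\tau_i=\frac12$ on two longest arms. Then $\sum_i\beta_i\le n/2\le n-2$, and equality throughout occurs only in type $(2,2,3,3)$.

In the remaining case $n\ge5$. Take $\tau_i=1$ on an arm of length $2$. Then $\sum_i\beta_i\le(n+1)/2\le n-2$, and equality throughout occurs only in type $(2,2,2,2,2)$. The two types giving equality have $\sigma=2n-5$, so they are excluded.
\end{proof}

\subsection{}
Now let $\Lambda$ be tame. The integer
\begin{equation}\label{chi}
\chi=\tfrac12\Bigl(\sum_i\tfrac1{m_i}-n+2\Bigr)r^2+\tfrac12\sum_{i,j}\bigl(u_{i,j}-\tfrac r{m_i}\bigr)^2
\end{equation}
is non-negative, and $\chi=0$ forces all $u_{i,j}=r/m_i\ge1$. An admissible interval is determined by its right end, and an index $j$ with $p_{i,j-1}=0<p_{i,j}$ is not a right end. So if $z_i=1$, then $\nu_i\le m_i-1\le\sum_jp_{i,j}$. Consequently,
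\begin{equation}\label{chizero}
z_i=1\text{ and }\chi=0\quad\text{imply}\quad\gamma_i\le0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thtame}]
We look for feasible markings with $E<0$. These have $2\le r\le d_0$. We use~\eqref{gamma} and the bound $\gamma_i\le\min(r,z_i)$ throughout.

\emph{Type $(2,2,2,2)$.} Let $w=\#\{i\mid z_i=1\}$. By Lemmas~\ref{ranktwo} and~\ref{arm}(3),(5), the minimum of $E$ in rank two is $p-5+2w$ when $d_0\ge2$. For $r\ge3$ we have $\chi+p(r-1)\ge2p+1$, because $\chi\ne0$ when $r=3$. Hence $E\ge2p+w-4$, which is non-negative if $p+2w\ge5$. This gives (i). From now on $n=3$.

\emph{The case $p\ge3$.} Here $E=\chi+(p-3)(r-1)-1+\sum_i(r-\gamma_i)$. If $E<0$, then $\chi=0$, $p=3$, and $r=\gamma_i\le z_i\le m_i\le r$ for all $i$. By~\eqref{chi} we are in case (ii). Conversely, (ii) is an exception by Theorem~\ref{thbound}.

\emph{The case $p=2$.} If all $z_i\ge2$, then Lemma~\ref{ranktwo} gives $E=-1$. If $z_3=1$, then $E\ge\chi-\gamma_3\ge0$ by~\eqref{chizero}. This gives (iii).

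\emph{The case $p=1$.} If $z_2=z_3=1$, then $E\ge\chi+1-\gamma_2-\gamma_3\ge0$ by~\eqref{chizero}. So assume $z_1,z_2\ge2$. If $\max(z_3,z_3(1))\ge2$, then Lemma~\ref{ranktwo} shows that (c) fails exactly when $d_0\ge2$. This gives (iv).

It remains to treat $z_3=1$ and $z_3(1)\le1$. Let $p_{3,j_0}=0$. We have
\[
E=\sum_i\psi_i-\tbinom r2-(r-1),\qquad\psi_3\ge2(r-1),
\]
so $E\ge0$ for $r=2$.

For $r=3$ we have $E<0$ if and only if $\psi_1=\psi_2=0$ and $\psi_3=4$. For $i=1,2$, the equality $\psi_i=0$ forces $z_i\ge3$ and $\mu_i\le\min(p_{i,0},1)$, by Lemma~\ref{arm}(3),(4). If $z_3(1)=0$ and $z_3(2)\le1$, then Lemma~\ref{arm}(5) gives $\psi_3\ge5$. Together with feasibility and $\mu_3\le p_{3,0}$, this yields (v).

Conversely, assume (v). On arms $1$ and $2$ mark the first three $j\ge0$ with $p_{i,j}=0$. On arm $3$ put two units at $j_0$. Put the third at the index with $p_{3,j}=1$ if there is one, and otherwise at the right end of an interval of level $2$. Then $(\psi_i)=(0,0,4)$, $\mu_i\ge\min(p_{i,0},1)$ for $i=1,2$, and $\mu_3\ge\min(p_{3,0},2)$. This marking is feasible and has $E=-1$.

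Finally, we exclude $r\ge4$. Put $y=u_{3,j_0}-r/m_3$. By~\eqref{chi}, $\chi\ge\frac{m_3}{2(m_3-1)}y^2\ge y-\frac{m_3-1}{2m_3}$, so $\chi-u_{3,j_0}\ge-\frac r2-\frac14$. Lemma~\ref{arm}(5) and integrality now give
\[
E\ge\chi-u_{3,j_0}+(r-\gamma_1)+(r-\gamma_2)\ge(r-m_1)^++(r-m_2)^+-\lfloor r/2\rfloor.
\]
Let $m_1\le m_2$. Tameness gives $m_1\le3$ or $m_1=m_2=4$. So the last expression is non-negative unless $r=4$, $m_1\ge3$ and $m_2\ge4$. In that case $m_3=2$ and $E=\sum_i\psi_i-9$.

Let $l$ be the non-zero one of $p_{3,0},p_{3,1}$. The five possible markings of arm $3$ give $\psi_3\in\{9,6+l,5+2l,6+3l,9+4l\}$. Thus $E<0$ requires $l\le2$ and $\psi_1,\psi_2\le1$. By Lemma~\ref{arm}(3), we then have $m_1=m_2=4$ and $u_{i,j}=1$ for $i=1,2$. If some $p_{i,j}>0$ on one of these two arms, then $\nu_i\le3$ and $\psi_i\ge2$. Hence all these $p_{i,j}$ vanish, and $d_0\le1+l<4$. This contradicts feasibility.
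\end{proof}

\section{Application to modules of covariants and to the ideal of the zero set}\label{secfree}

Again $\Lambda$ is arbitrary and $p=p^{\bd}\ge1$. Let $\mathfrak Z$ be the subscheme of $\mod_\Lambda(\bd)$ defined by the semi-invariants of non-zero weight.

\subsection{}\label{free}
We first relate the criterion to freeness.

\begin{prop}
Conditions \textup{(c)} and \textup{(d)} are equivalent. If they hold, then $\mathfrak Z$ is defined in $\bbA(\bd)$ by a regular sequence.
\end{prop}

\begin{proof}
Assume (d). Since $\SI(\Lambda,\bd)$ is a domain, $c^{R_\lambda}$ is not a zero divisor in $k[\mod_\Lambda(\bd)]$. It vanishes on all non-regular modules, so $\mod_\Lambda(\bd)$ is irreducible. Flatness now gives $\dim\calZ(\bd)=a(\bd)-s$, which is (c).

Assume (c), and let $t=\#\{i\mid z_i\ge2\}$. If $d_0\ge2$, then Lemma~\ref{ranktwo} gives $0\le p-2n+3+2(n-t)$, that is,
\begin{equation}\label{tbound}
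2t\le p+3.
\end{equation}
In particular $t\le p+1$, so the $t$ forms $S(\lambda_i)$ with $z_i\ge2$ are linearly independent. Each relation of Proposition~\ref{semi} therefore eliminates one generator, and $\SI(\Lambda,\bd)$ is a polynomial ring in $s$ variables. By Proposition~\ref{formula}, $\mod_\Lambda(\bd)$ is irreducible and $\calZ(\bd)$ has codimension $s$ in it. These three properties imply (d) by the theorem in~\cite[Section~4]{B3}. The relations of $\Lambda$ and the $s$ generators give the required regular sequence.

If $d_0=1$, then $p=1$ and all $p_{i,0}=0$. Every $I\in\calA_i$ has a representative in $[0,m_i]$. Up to a scalar, $c^{R_I}$ is the determinant $F_I$ of the corresponding composition along the $i$-th arm. By Lemma~\ref{typeA}, the $F_I$ form a homogeneous regular sequence in $B=k[\bbA(\bd)]$. So $B$ is free over $A=k[F_I]$.

The path $\pi_i$ acts as the product of the $F_I$ of level $0$ on the $i$-th arm. Thus the ideal of $\mod_\Lambda(\bd)$ is $JB$ for a homogeneous ideal $J$ of $A$, and $B/JB$ is free over $A/J$. Since $p=1$, the forms $S(\lambda_i)$ span the same space as $S_0,S_1$. Hence $A/J=\SI(\Lambda,\bd)$ by Proposition~\ref{semi}, and the $F_I$ define $\mathfrak Z$.
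\end{proof}

\subsection{}
We finish the proof of Theorem~\ref{thcrit}. The idea of testing smoothness along lines of extensions appears, for quivers, in the work of Riedtmann and Zwara and of L\H{o}rincz~\cite{RZ1,L}.

\begin{prop}
Assume \textup{(c)}. If $E(\bu)>0$ for all feasible $\bu$ of rank at least $2$, then $\mathfrak Z$ is reduced. The converse holds for $p\ge2$.
\end{prop}

\begin{proof}
By Proposition~\ref{free}, $\mathfrak Z$ is Cohen--Macaulay. So it suffices to find a smooth point on each component $W$. By Lemma~\ref{cut}, a general module in $W$ has rank one. Choose such an $M$ which lies on no other component and whose orbit has maximal dimension in $W$. Fix a decomposition of $M$ into indecomposables. The choice of $M$ gives the following property:
\begin{itemize}
\item[$(*)$] if two summands $U$, $V$ are replaced by the middle term of a non-split sequence $0\to V\to H\to U\to0$, then the resulting module is not in $\calZ(\bd)$.
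\end{itemize}

We first show that no regular summand $V$ has a regular submodule $V_0$ of dimension vector $\bh$. Otherwise $\langle\bd'',\bh\rangle=-1$ gives a non-zero class in $\Ext^1(M'',V_0)$. Its pushout $0\to V\to H\to M''\to0$ does not split, as $[M'',V/V_0]=0$. Let $R$ be regular. If $[R,V]\ne0$, then $[R,H]\ne0$. If $[R,V]=0$, then $[R,V_0]^1=[R,V_0]=0$, so every map $R\to M''$ lifts to $H$. Hence replacing $V\oplus M''$ by $H$ gives a module in $\calZ(\bd)$, contrary to $(*)$.

Thus every regular summand lies in some $\calR_{\lambda_i}$ and has regular length less than $m_i$. By~\eqref{tube} it has no self-extensions. The kernel and the image of an endomorphism of $M'$ lie in $\calP$, and $\langle\bd',\bh\rangle=1$, so $[M',M']=1$. Since $\langle\bd',\bd'\rangle=1$, we get $[M',M']^1=0$. Dually, $[M'',M'']^1=0$. Moreover,~\eqref{euler} gives
\begin{equation}\label{one}
|\langle\bdim R,\bdim V\rangle|\le1
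\end{equation}
for every indecomposable summand $V$ of $M$ and every $R=R_\lambda$ or $R=R_I$.

By Voigt's lemma, the tangent space of $\mathfrak Z$ at $M$ modulo that of the orbit is a subspace $K$ of $\Ext^1(M,M)$. It is stable under the torus which rescales the summands of $M$. So if $K\ne0$, it contains a non-zero class $\xi\in\Ext^1(U,V)$ for two different summands $U$, $V$.

The multiples $t\xi$ of a cocycle define a line $(M_t)$ in $\mod_\Lambda(\bd)$ with $M_0=M$. For $t\ne0$, the point $M_t$ is obtained from $M_1$ by rescaling $V$ by $t$. By $(*)$, $c^R(M_1)\ne0$ for some $R=R_\lambda$ or $R=R_I$. Now $c^R(M_t)=t^ec^R(M_1)$ with $e=\pm\langle\bdim R,\bdim V\rangle$. Since $c^R(M)=0$, inequality~\eqref{one} forces $e=1$. Thus the differential of $c^R$ does not vanish on $\xi$, a contradiction. So $K=0$, and $\mathfrak Z$ is smooth at $M$.

Conversely, let $p\ge2$, and suppose that $E(\bu)=0$ for a feasible $\bu$ of rank at least $2$. By~\eqref{lower}, some component $W$ of $\calZ(\bd)$ consists of modules of rank at least $2$. By~\eqref{tbound}, $\#\{i\mid z_i\ge2\}\le p$. Hence some $c^{R_\lambda}$ can be taken as one of the $s$ free generators of $\SI(\Lambda,\bd)$. It is the determinant of a matrix which has corank at least $2$ on $W$, so its differential vanishes there. The tangent spaces of $\mathfrak Z$ along $W$ therefore have dimension at least $a(\bd)-s+1>\dim W$, and $\mathfrak Z$ is not reduced.
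\end{proof}

\end{document}
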